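\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of the Luca--Pappalardi theorem\\ on ternary Egyptian fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Luca and Pappalardi for the number of
fractions $m/p$, with $p\le x$ prime, that are sums of three unit fractions.
The upper bound is elementary, and the only deep result used for the lower
bound is the Bombieri--Vinogradov theorem.
\end{abstract}

A \emph{ternary Egyptian fraction} is a sum of three reciprocals of positive
integers, repetitions being allowed. The many problems about such sums are
surveyed in \cite[D11]{Guy}. This note concerns the counting function
$$
A_3(n)=\#\left\{m\in\mathbb N:\ \frac mn=\frac1{m_1}+\frac1{m_2}+\frac1{m_3}
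\ \text{ for some } m_1,m_2,m_3\in\mathbb N\right\}.
$$
Croot, Dobbs, Friedlander, Hetzel and Pappalardi \cite{CDFHP} proved that
$A_3(n)\le n^{1/2+o(1)}$. On average over the primes, Luca and Pappalardi
\cite{LP} obtained the following estimates.

\begin{theorem}\label{main}
For all large $x$,
$$
x(\log x)^3\ll\sum_{p\le x}A_3(p)\ll x(\log x)^5 .
$$
\end{theorem}

Their proof uses the pointwise bound above and three estimates for divisor sums
due to Elsholtz and Tao \cite[Propositions 1.4 and 7.6, Corollary 7.4]{ET}. Mond
and Portier \cite{MP} later lowered the upper bound to
$x(\log x)^3(\log\log x)^2$. They take the lower bound and one half of the upper
bound from \cite{LP}, and treat the other half by refining
\cite[Proposition 1.4]{ET} with the Burgess inequality. We do not recover their
improvement. Our aim is to prove Theorem~\ref{main} briefly and without any of
these results.

The general plan is that of \cite{LP}, which was modelled on \cite{ET}: the
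solutions fall into two types, the lower bound comes from primes in
progressions, and the upper bound comes down to an average of $\tau(a^2um+1)$.
There are two main changes. For the lower bound, we put the numerator $m$ into
the modulus of the progression and order the parameters so that they can be read
off from $(m,p)$ by two divisions with remainder. Then no fraction is counted
twice, and no conditions on numbers of divisors are needed. For the upper bound,
we majorise $\tau(n)$ by a single weighted sum over the divisors of $n$ up to
$n^{1/4}$. After this it is enough to sum over the largest variable. No sieve,
character sum or dyadic decomposition occurs in that argument.

\section{Preliminaries}

The letters $p$ and $\ell$ denote primes. We write $P(d)$ for the largest prime
factor of $d>1$, and $\tau_k(n)$ for the number of ordered factorisations of $n$
into $k$ factors, with $\tau=\tau_2$. We use freely the estimates of Chebyshev
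and Mertens and the bound $\tau(n)\ll_\varepsilon n^\varepsilon$.

The first lemma is classical; see \cite[Section 2]{ET} or \cite[Lemma 2]{LP}. The
types are named as in \cite{LP}.

\begin{lemma}\label{types}
Suppose that $m/p=1/m_1+1/m_2+1/m_3$, where $m\ge4$ and $p\nmid m$. Then there
are positive integers $a,b,c,t,u$ with $a\le b$ and $a+b=ct$ such that
$$
abum=p+t\quad\text{(Type I)}\qquad\text{or}\qquad abum=1+pt\quad\text{(Type II)}.
$$
\end{lemma}

\begin{proof}
Given positive integers $r\le s$, write $r=ga$ and $s=gb$ with $\gcd(a,b)=1$,
and let $t/u$ be the fraction $(a+b)/g$ in lowest terms. Then
\begin{equation}\label{two}
\frac1r+\frac1s=\frac t{abu},\qquad t\mid a+b,\qquad \gcd(t,abu)=1,\qquad abu\mid rs .
\end{equation}
Now $p$ divides some $m_i$ because $p\nmid m$, but not all three because $m>3$.

If $p$ divides two of them, say $m_1\le m_2$, apply \eqref{two} to $m_1/p$ and
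$m_2/p$. This gives $1/m_3=(abum-t)/(pabu)$. The numerator divides the
denominator and is coprime to $abu$, so it is $1$ or $p$. As $p\nmid m_3$, it
is $p$.

If $p$ divides only one, say $m_3$, apply \eqref{two} to $m_1\le m_2$. This gives
$1/m_3=(abum-pt)/(pabu)$. Here $p\nmid abum$, so the numerator is coprime to the
denominator and therefore equals $1$.
\end{proof}

The second lemma bounds $\tau(n)$ in terms of small divisors. Inequalities of
this shape go back to van der Corput; see Landreau \cite{Lan}. The weights there
are powers of $\tau(d)$, which would cost us too many logarithms. Our weight is
a compact form of Erd\H os's method \cite{Erd} of splitting off the smallest
prime factors of $n$, combined with Rankin's trick. The same method underlies
\cite{Wol} and \cite[Section 7]{ET}. Put
$$
\sigma_\ell=\min\left\{\frac12,\frac8{\log\ell}\right\},\qquad w(1)=1,\qquad
w(d)=d^{\sigma_\ell}\quad\text{if } P(d)=\ell .
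$$

\begin{lemma}\label{div}
For $n\ge1$ and $X\ge2$ we have
$$
\textup{(i)}\quad \tau(n)\ll\sum_{\substack{d\mid n\\ d\le n^{1/4}}}w(d),
\qquad\qquad
\textup{(ii)}\quad \sum_{d\le X}\frac{\tau(d)w(d)}d\ll(\log X)^2 .
$$
\end{lemma}

\begin{proof}
(i) Let $n>1$, and multiply together its prime factors, with multiplicity, in
increasing order. Let $h\ge1$ be the last partial product not exceeding
$n^{1/4}$, let $\ell$ be the next prime factor, and put $\sigma=\sigma_\ell$. Then
$$
\tau(n/h)\ll n^{\sigma/8}.
$$
Indeed, for $\sigma=1/2$ this is the usual divisor bound. Otherwise
$\sigma/8=1/\log\ell$, and $n/h$ is a product of at most $\log n/\log\ell$
primes, so that $\tau(n/h)\le2^{\log n/\log\ell}\le n^{\sigma/8}$. Since
$n<(h\ell)^4$ and $\ell^\sigma\le e^8$, we obtain
$$
\tau(n)\le\tau(h)\tau(n/h)\ll\tau(h)h^{\sigma/2}
\le\sum_{d\mid h}\frac{d^\sigma+(h/d)^\sigma}2=\sum_{d\mid h}d^\sigma .
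$$
No prime factor of $h$ exceeds $\ell$, so $d^\sigma\le w(d)$ for all $d\mid h$.
This proves (i).

(ii) Fix $\ell$ and put $\sigma=\sigma_\ell$. For $p\le\ell$ we have
$\sigma\log p\le8\log p/\log\ell\le8$, so $p^\sigma=1+O(\log p/\log\ell)$. Also
$p^{\sigma-1}\le2^{-1/2}$. Hence, by Mertens' estimates,
$$
-\sum_{p\le\ell}\log\left(1-p^{\sigma-1}\right)
=\sum_{p\le\ell}\left(\frac1p+O\left(\frac{\log p}{p\log\ell}+\frac1{p^2}\right)\right)
=\log\log\ell+O(1).
$$
Using $\tau(d)\le2\tau(d/\ell)$, we deduce that
$$
\sum_{P(d)=\ell}\frac{\tau(d)w(d)}d
\le2\ell^{\sigma-1}\prod_{p\le\ell}\left(1-p^{\sigma-1}\right)^{-2}
\ll\frac{(\log\ell)^2}\ell .
$$
Summing over the primes $\ell\le X$ gives (ii).
\end{proof}

\section{Lower bound}

Let $y=x^{1/33}$, and let $\mathcal B$ be the set of quadruples $(a,u,t,m)$ of
positive integers with
$$
a,u\le y,\qquad y^3<t\le y^4<m\le y^5,\qquad u\text{ squarefree},\qquad \gcd(t,aum)=1 .
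$$
To each quadruple we attach the progression $r \bmod q$, where
$$
q=autm\le x^{1/3},\qquad r=-(t+a^2um).
$$
A prime factor of $q$ divides exactly one of $t$ and $a^2um$, so $\gcd(r,q)=1$.
These progressions are known: see \cite[Proposition 1.9]{ET}, where the case
$m=4$ is attributed to Nakayama. In \cite{LP} they enter the upper bound. Taking
$u$ squarefree to avoid repetitions is a device from \cite{Vau} and \cite{ET}.

Suppose that $p\equiv r\pmod q$, say $p=cq+r$ with $c\ge1$. Then $b=ct-a$ is
positive and $p+t=abum$, so
$$
\frac mp=\frac1{abu}+\frac t{pabu}=\frac1{abu}+\frac1{pbcu}+\frac1{pacu}.
$$
Thus $m$ is counted by $A_3(p)$. Moreover, the pair $(m,p)$ determines the
quadruple. First, it determines $t$, because $t\equiv-p\pmod m$ and $0<t<m$.
Next, it determines $a^2u$, because $a^2u\equiv-(p+t)/m\pmod t$ and $0<a^2u<t$.
Finally, $a^2u$ determines $a$ and $u$, because $u$ is squarefree.

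Let $\pi(x;q,r)$ count the primes $p\le x$ with $p\equiv r\pmod q$, and set
$$
E(q)=\max_{\gcd(s,q)=1}\left|\pi(x;q,s)-\frac{\pi(x)}{\varphi(q)}\right| .
$$
A given modulus $q$ comes from at most $\tau_4(q)$ quadruples. Therefore
\begin{equation}\label{low}
\sum_{p\le x}A_3(p)\ge\sum_{\mathcal B}\pi(x;q,r)
\ge\pi(x)\sum_{\mathcal B}\frac1{\varphi(q)}-\sum_{q\le x^{1/3}}\tau_4(q)E(q).
\end{equation}

The Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK} gives
$\sum_{q\le x^{1/3}}E(q)\ll_B x(\log x)^{-B}$ for every $B>0$. We also have the
trivial bound $E(q)\ll x/q$, since $q/\varphi(q)\ll\log x$, and
$$
\sum_{q\le x}\frac{\tau_4(q)^2}q\le
\prod_{p\le x}\left(1+\frac{16}p+O\left(\frac1{p^2}\right)\right)\ll(\log x)^{16}.
$$
Taking $B=16$ and applying the Cauchy--Schwarz inequality, we find that
\begin{equation}\label{err}
\sum_{q\le x^{1/3}}\tau_4(q)E(q)\ll
\Bigg(x\sum_{q\le x^{1/3}}\frac{\tau_4(q)^2}q\Bigg)^{1/2}
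\Bigg(\sum_{q\le x^{1/3}}E(q)\Bigg)^{1/2}\ll x .
\end{equation}

We turn to the main term. For $1\le k\le z$ and large $y$, M\"obius inversion
and the bound $\tau(k)\ll\varphi(k)$ give
$$
\sum_{\substack{z<n\le yz\\ \gcd(n,k)=1}}\frac1n
=\sum_{d\mid k}\frac{\mu(d)}d\left(\log y+O\left(\frac dz\right)\right)
=\frac{\varphi(k)}k\log y+O\left(\frac{\tau(k)}k\right)\gg\frac{\varphi(k)}k\log y .
$$
We have $\varphi(q)\le m\,\varphi(t)\varphi(au)$. Apply the last display to the
sum over $m$, with $(k,z)=(t,y^4)$, and then to the sum over $t$, with
$(k,z)=(au,y^3)$. Each step cancels one of the factors $\varphi$, and we get
$$
\sum_{\mathcal B}\frac1{\varphi(q)}
\gg\log y\sum_{a,u\le y}\frac{\mu(u)^2}{\varphi(au)}
\sum_{\substack{y^3<t\le y^4\\ \gcd(t,au)=1}}\frac1t
\gg(\log y)^2\sum_{a,u\le y}\frac{\mu(u)^2}{au}\gg(\log x)^4 .
$$
Since $\pi(x)\gg x/\log x$, the lower bound now follows from \eqref{low} and
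\eqref{err}.

\section{Upper bound}

Every $m$ counted by $A_3(p)$ is at most $3p$, so those with $m\le3$ or
$p\mid m$ contribute $O(x)$ in all. Lemma~\ref{types} applies to the remaining
pairs $(m,p)$. Within each type, the quintuple $(a,c,u,m,t)$ determines $b=ct-a$
and then $p$, so it suffices to count quintuples. For both types we use the
inequality $ct=a+b\le2b$.

\subsection{Type I solutions}

As $m\ge4$, we have $t\le2b\le abum/2=(p+t)/2$, so $t\le p$. Hence
$$
acumt\le2abum=2(p+t)\le4x ,
$$
and the number of quintuples is at most
$\sum_{n\le4x}\tau_5(n)\ll x(\log x)^4$.

\subsection{Type II solutions}

Now $abum=1+pt$, and so
$$
acumt\le2abum=2+2pt\le3pt,\qquad t(acum-p)=a^2um+1 .
$$
Put $X=3x$. Once $a,u,m$ are chosen, there are at most $X/(aum)$ values of $c$
and at most $\tau(a^2um+1)$ values of $t$. The number of quintuples is therefore
at most $XS$, where
$$
S=\sum_{a,u,m\le X}\frac{\tau(a^2um+1)}{aum}.
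$$
Let $v=\max\{a,u,m\}$. Then $a^2um+1<(v+1)^4$, so Lemma~\ref{div}(i) gives
$$
S\ll\sum_{d\le X}w(d)
\sum_{\substack{a,u,m\le X,\ v\ge d\\ d\mid a^2um+1}}\frac1{aum}.
$$
In the inner sum, specify which of the three variables equals $v$, and fix the
other two. The divisibility condition becomes $kv\equiv-1$ or
$kv^2\equiv-1\pmod d$ for some fixed $k$. Either congruence has at most
$\tau(d)$ solutions, because a unit modulo a prime power $p^j$ has at most $j+1$
square roots (at most two, unless $p=2$ and $j\ge3$, when there are at most
four). In each residue class modulo $d$, the sum of $1/v$ over $d\le v\le X$ is
at most $\sum_{j\le X}1/(jd)\ll(\log X)/d$. Summing over the other two variables
contributes a factor $O((\log X)^2)$. By Lemma~\ref{div}(ii),
$$
S\ll(\log X)^3\sum_{d\le X}\frac{\tau(d)w(d)}d\ll(\log X)^5 .
$$
Thus there are $O(x(\log x)^5)$ quintuples of Type II, and Theorem~\ref{main} is
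proved. \qed

\medskip

The last count is wasteful in two places: it ignores the primality of $p$, and
it bounds the number of roots of a quadratic congruence by $\tau(d)$ instead of
averaging. Luca and Pappalardi conjecture that their lower bound gives the true
order of magnitude. As far as we know, this is still open, and \cite{MP} comes
closest.

\end{document}
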